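\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eE}{\mathbf{e}}
\newcommand{\yY}{\mathbf{y}}
\newcommand{\aA}{\mathbf{a}}
\newcommand{\bB}{\mathbf{b}}
\newcommand{\nN}{\mathbf{n}}
\newcommand{\vV}{\mathbf{v}}
\newcommand{\wW}{\mathbf{w}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\dd}{\;\mathrm{d}}

\begin{document}
\title[Closing conditions and the ovals]{Closing conditions, isoperimetric inequalities and the ovals of Benguria \& Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ovals inequality, conjectured by Benguria and Loss and recently proved by Suragan, states that $-\Delta+|\nabla \TT|^2\geq 1$ for every unit vector field $\TT$ of mean zero on the unit circle. We prove sharp inequalities for this operator in every dimension under a single scalar closing condition. On a closed $n$-manifold with $\mathrm{Ric}\geq n-1$ the lower bound is $n(\TT\cdot\eE)^2$, and we classify the cases of equality. For $n=1$ this gives a new family of extremal curves, the graphs of pendulum oscillations. We also treat Euclidean domains, determine exactly which members of a family of projectively invariant closing conditions imply Wirtinger's inequality, and show that the dual functional of Bernstein and Mettler takes negative values on closed convex curves.
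\end{abstract}
\maketitle

\section{Introduction}
Let $\TT:\Sph^1\to\Sph^k$ be the unit tangent of a curve of length $2\pi$ in $\Real^{k+1}$, so that $\kappa=|\TT'|$ is its curvature. The curve is closed when $\TT$ has mean zero. Benguria and Loss \cite{BL} conjectured, for planar curves, that in this case
\begin{equation}\label{OvalsEqn}
 \int_{\Sph^1} (f')^2+\kappa^2f^2\dd s\geq \int_{\Sph^1} f^2\dd s
\end{equation}
for all $f$. They were led to this by the Lieb--Thirring inequality for two bound states, and they found a family of ovals on which equality is attained.

Burchard and Thomas \cite{BT} proved \eqref{OvalsEqn} near the ovals, Linde \cite{Linde} obtained a bound for convex curves, and Denzler \cite{Denzler} reduced the conjecture to the convex planar case. Bernstein and Mettler \cite{BM} proved two related sharp inequalities. They also showed that \eqref{OvalsEqn} has an $\mathrm{SL}(2,\Real)$ symmetry which the closing condition does not share, and that a natural invariant substitute for that condition is too weak. In 2026, Read and Schulz \cite{RS} settled the underlying Lieb--Thirring problem, and Suragan \cite{Suragan} proved \eqref{OvalsEqn} by a comparison argument for the Euler--Lagrange equation of Denzler's minimizer.

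Both of these proofs are one-dimensional. In this article we ask what remains true in higher dimensions and under other closing conditions. For a closed Riemannian $n$-manifold $M$, a map $\TT:M\to\Sph^k$ and a fixed unit vector $\eE\in\Real^{k+1}$, set
\begin{equation}\label{MainFunctional}
 \mathcal{E}[\TT,f]=\int_M |\nabla f|^2+|\nabla\TT|^2f^2-n(\TT\cdot\eE)^2f^2.
\end{equation}
Our closing condition is the single equation
\begin{equation}\label{ClosingEqn}
 \int_M\Psi_n(\TT\cdot\eE)=0,\qquad\mbox{where}\qquad \Psi_n(t)=\int_0^t(1-\tau^2)^{\frac{n-1}{2}}\dd\tau .
\end{equation}
For $n=1$ it says that the curve closes up in the direction $\eE$. Our main result is that \eqref{ClosingEqn} gives a sharp bound in every dimension.

\begin{thm}\label{MainThm}
Let $M$ be the unit circle, or a closed connected manifold of dimension $n\geq2$ with $\mathrm{Ric}\geq n-1$. If a smooth map $\TT:M\to\Sph^k$ satisfies \eqref{ClosingEqn}, then $\mathcal{E}[\TT,f]\geq0$ for all $f\in H^1(M)$. Equality holds for $f\not\equiv0$ if and only if
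\[
 f\TT=u\eE+\bB,
\]
where $\bB\neq0$ is a constant vector orthogonal to $\eE$ and $\Delta u=-nu$. In that case, either $\TT$ is constant or $M$ is the unit sphere.
\end{thm}

For $n=1$ this concerns periodic curves which need not be closed, and for which \eqref{OvalsEqn} is false in general. The extremal curves are graphs of oscillations of a pendulum. They run from the straight line to the same doubly covered segment to which the ovals degenerate; see Remark \ref{PendulumRem}. For $n\geq2$ the theorem interpolates between Lichnerowicz's estimate and the Poincar\'e inequality centered at the median; see Remark \ref{LimitRem}.

With Dirichlet boundary conditions we can use the linear closing condition in every dimension.

\begin{thm}\label{DomainThm}
Let $\Omega\subset\Real^n$ be a non-empty open set of finite volume, and let $\lambda$ be the first Dirichlet eigenvalue of a ball of volume $\frac12|\Omega|$. If a smooth map $\TT:\Omega\to\Sph^k$ satisfies $\int_\Omega\TT\cdot\eE=0$, then for all $f\in C_c^\infty(\Omega)$
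\[
 \int_\Omega|\nabla f|^2+|\nabla\TT|^2f^2\geq\lambda\int_\Omega\frac{1+3(\TT\cdot\eE)^2}{4}\,f^2 .
\]
The constant $\lambda$ is optimal among sets of given volume.
\end{thm}

We next turn to the symmetry. As in \cite{BL,BT}, putting $\yY=f\TT$ turns \eqref{OvalsEqn} into Wirtinger's inequality
\begin{equation}\label{WirtingerEqn}
 Q[\yY]=\int_{\Sph^1}|\yY'|^2-|\yY|^2\dd s\geq0
\end{equation}
under the constraint $\int|\yY|^{p-2}\yY\dd s=0$ with $p=1$. The classical inequality is the case $p=2$. For real-valued $\yY$, general $p$ was studied in \cite{DGS,CD}. The action of $\mathrm{SL}(2,\Real)$ replaces $\mathrm{d}s$ in the constraint by other measures that are \emph{even}, that is, invariant under $s\mapsto s+\pi$. This suggests the following definition.

\begin{defn}
For $p\geq1$, let $\mathcal{C}_p$ be the set of $\yY\in H^1(\Sph^1;\Real^{k+1})$ such that $\int|\yY|^{p-2}\yY\dd m=0$ for some even probability measure $m$. The integrand is taken to be zero where $\yY=0$.
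\end{defn}

\begin{thm}\label{SymThm}
Let $k\geq1$. The set $\mathcal{C}_p$ is $\mathrm{SL}(2,\Real)$-invariant, and $Q\geq0$ on $\mathcal{C}_p$ if and only if
\[
 4-2\sqrt2\leq p\leq4+2\sqrt2 .
\]
If $p$ lies in the interior of this interval and $\int|\yY|^{p-2}\yY\dd s=0$, then $Q[\yY]=0$ if and only if $\yY=\aA\cos s+\bB\sin s$ for constant vectors $\aA,\bB$.
\end{thm}

Finally, in Appendix \ref{DualApp} we show that \eqref{OvalsEqn} does not survive the duality of \cite{BM}, although the two inequalities proved there are exchanged by it.

These results stop short of a full higher-dimensional ovals inequality. We do not know whether $-\Delta+|\nabla\TT|^2\geq n$ on $\Sph^n$, $n\geq2$, for every $\TT$ of mean zero. We also do not give a new proof of \eqref{OvalsEqn}, which is not used below.

\section{Preliminaries}
We identify $\Sph^1$ with $\Real/2\pi\mathbb{Z}$. Throughout, $\TT$ takes values in $\Sph^k\subset\Real^{k+1}$ with $k\geq1$. Since $\TT\cdot\nabla\TT=0$, the map $\yY=f\TT$ satisfies
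\begin{equation}\label{VectorEqn}
 |\nabla\yY|^2=|\nabla f|^2+|\nabla\TT|^2f^2 .
\end{equation}
For $f\geq0$ we introduce
\begin{equation}\label{ParabolicEqn}
 \sigma_\pm=\frac{1\pm\TT\cdot\eE}{2}\qquad\mbox{and}\qquad W_\pm=f\sigma_\pm=\frac{|\yY|\pm\yY\cdot\eE}{2}.
\end{equation}
The functions $W_\pm$ are parabolic coordinates of $\yY$. For planar curves, their square roots are the two wave functions of \cite{BL}, and one of them is the Levi-Civita coordinate used in \cite{Suragan}. In those papers they are accompanied by a change of the independent variable. We only need that the coordinates are orthogonal, and this holds on a domain of any dimension.

\begin{lem}\label{SplitLem}
If $\TT$ is smooth and $f\geq0$ is locally Lipschitz, then there are measurable functions $P_\pm\geq0$ so that, almost everywhere,
\[
 |\nabla W_\pm|=\sqrt{\sigma_\pm}\,P_\pm\qquad\mbox{and}\qquad P_+^2+P_-^2\leq|\nabla\yY|^2 .
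\]
\end{lem}
\begin{proof}
As $\mathrm{d}f=\TT\cdot\mathrm{d}\yY$, we have $\mathrm{d}W_\pm=\frac12(\TT\pm\eE)\cdot\mathrm{d}\yY$. The vectors $\frac12(\TT\pm\eE)$ are orthogonal and have lengths $\sqrt{\sigma_\pm}$. Let $P_\pm$ be the norm of the component of $\mathrm{d}\yY$ along $\TT\pm\eE$, and put $P_\pm=0$ where that vector vanishes.
\end{proof}

We also need the Faber--Krahn inequality on a spherical suspension. Let $M$ be as in Theorem \ref{MainThm} with $n\geq2$, and give $N=M\times(-\frac\pi2,\frac\pi2)$ the metric $\cos^2t\,g_M+\mathrm{d}t^2$. The completion of $N$ adds two vertices and is an $\mathrm{RCD}(n,n+1)$ space \cite{BS,Ketterer}. Mondino and Semola \cite{MS} extended the inequality of B\'erard and Meyer \cite{BeM} to such spaces: the first Dirichlet eigenvalue of an open set is at least that of a cap in $\Sph^{n+1}$ with the same fraction of the total volume. For a hemisphere this eigenvalue is $n+1$.

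\begin{lem}\label{FKLem}
Let $G$ be a bounded, locally Lipschitz function on $N$ with $\nabla G\in L^2$. If $\set{G\neq0}$ has at most half the volume of $N$, then
\[
 \int_N|\nabla G|^2\geq(n+1)\int_NG^2 .
\]
\end{lem}
\begin{proof}
Let $\chi_\delta$ be a cutoff which is $0$ within distance $\delta$ of the vertices and $1$ beyond distance $2\delta$, with $\int_N|\nabla\chi_\delta|^2=O(\delta^{n-1})$. The function $\chi_\delta\max\set{|G|-\delta,0}$ is Lipschitz and has compact support in $\set{G\neq0}$. Apply the result just quoted and let $\delta\to0$.
\end{proof}

\section{Projectively invariant closing conditions}
\subsection{The symmetry}
A matrix $L\in\mathrm{SL}(2,\Real)$ induces the diffeomorphism $\varphi:\mathbf{x}\mapsto L\mathbf{x}/|L\mathbf{x}|$ of $\Sph^1$, which acts on maps by
\[
 \yY\cdot\varphi=(\varphi')^{-1/2}\,\yY\circ\varphi .
\]
It is shown in the proof of \cite[Proposition 3.2]{BM} that this action preserves $Q$ on functions. Applying this to each component gives $Q[\yY\cdot\varphi]=Q[\yY]$.

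Write $F(\yY)=|\yY|^{p-2}\yY$. Given a measure $m$, let $\tilde m=(\varphi')^{(p-1)/2}(\varphi^{-1})_*m$. Then
\[
 \int F(\yY\cdot\varphi)\dd\tilde m=\int F(\yY)\dd m .
\]
Since $\varphi$ commutes with $s\mapsto s+\pi$, the measure $\tilde m$ is even whenever $m$ is. After normalizing $\tilde m$, we see that $\mathcal{C}_p$ is invariant.

\subsection{Two angle estimates}
Decompose $\yY=\yY_++\yY_-$, where $\yY_\pm(s+\pi)=\pm\yY_\pm(s)$. As $\yY_-$ has mean zero, the classical Wirtinger inequality gives
\begin{equation}\label{EvenOddEqn}
 Q[\yY]=Q[\yY_+]+Q[\yY_-]\geq Q[\yY_+].
\end{equation}
For even $m$, the constraint may be written as
\begin{equation}\label{vEqn}
 \int\vV\dd m=0,\qquad\mbox{where}\qquad\vV=F(\yY_-+\yY_+)-F(\yY_--\yY_+).
\end{equation}
We show that $\yY_+$ is confined to a cone if $Q[\yY_+]\leq0$, and that $\vV$ makes a controlled angle with $\yY_+$.

\begin{lem}\label{ConeLem}
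Let $\wW\in H^1(\Sph^1;\Real^{k+1})$ be $\pi$-periodic with $Q[\wW]\leq0$. There is a unit vector $\xi$ so that $\angle(\wW,\xi)\leq\frac\pi4$ wherever $\wW\neq0$. If $Q[\wW]<0$, then $\wW$ has no zeros and the inequality may be taken to be strict.
\end{lem}
\begin{proof}
If $\wW(s_0)=0$, then the Dirichlet form of Wirtinger's inequality on $[s_0,s_0+\pi]$ forces $Q[\wW]=0$ and $\wW=|\sin(s-s_0)|\,\aA$ for a constant $\aA$. The claim is then clear.

Otherwise, put $\omega=\wW/|\wW|$ and $\ell=\int_0^\pi|\omega'|\dd s$. We may assume $\ell>0$. The complex-valued function
\[
 \zeta(s)=|\wW(s)|\exp\left(\frac{i\pi}{\ell}\int_0^s|\omega'|\right)
\]
satisfies $\zeta(s+\pi)=-\zeta(s)$, and so
\[
 0\leq Q[\zeta]=Q[\wW]+\left(\frac{\pi^2}{\ell^2}-1\right)\int_{\Sph^1}|\wW|^2|\omega'|^2\dd s .
\]
Hence $\ell\leq\pi$, and $\ell<\pi$ if $Q[\wW]<0$.

It remains to place the closed curve $\omega|_{[0,\pi]}$ in a cap of radius $\ell/4$, for which we follow Horn \cite{Horn}. Choose points $\omega_0,\omega_1$ dividing it into two arcs of equal length, and let $d\leq\frac\pi2$ be their spherical distance. If a point $\omega$ of the curve has distances $a,b$ from them, then $a+b\leq\ell/2$ and $|a-b|\leq d$. Therefore,
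\[
 \omega\cdot(\omega_0+\omega_1)=2\cos\frac{a+b}2\cos\frac{a-b}2\geq2\cos\frac\ell4\cos\frac d2=|\omega_0+\omega_1|\cos\frac\ell4 .
\]
Take $\xi$ in the direction of $\omega_0+\omega_1$.
\end{proof}

Set $\alpha_p=\arcsin(|p-2|/p)$. Observe that $\alpha_p\leq\frac\pi4$ exactly when $4-2\sqrt2\leq p\leq4+2\sqrt2$. For a unit vector $\nN$, the differential of $F$ is
\begin{equation}\label{DFEqn}
 DF(\nN)=I+(p-2)\nN\nN^\top=\frac p2\left(I+\frac{p-2}{p}R_\nN\right),
\end{equation}
where $R_\nN=2\nN\nN^\top-I$ is orthogonal.

\begin{lem}\label{AngleLem}
If $p>1$ and $\aA\neq\bB$, then $F(\aA)-F(\bB)$ is non-zero and makes an angle of at most $\alpha_p$ with $\aA-\bB$.
\end{lem}
\begin{proof}
Let $\wW=\aA-\bB$. By \eqref{DFEqn} and homogeneity, for $\mathbf{x}\neq0$ the vector $DF(\mathbf{x})\wW$ is a positive multiple of a point at distance $|\wW|\sin\alpha_p$ from $\wW$. It is therefore a non-zero element of the closed convex cone about $\wW$ of half-angle $\alpha_p<\frac\pi2$. Integrate along the segment from $\bB$ to $\aA$. A possible singularity at the origin is integrable because $p>1$.
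\end{proof}

\begin{proof}[Proof of Theorem \ref{SymThm}]
Suppose that $\alpha_p\leq\frac\pi4$ and $Q[\yY]<0$. By \eqref{EvenOddEqn} and Lemma \ref{ConeLem}, $\yY_+$ has no zeros and $\angle(\yY_+,\xi)<\frac\pi4$. Lemma \ref{AngleLem} then gives $\xi\cdot\vV>0$ everywhere. Hence \eqref{vEqn} fails for every $m$, and $\yY\notin\mathcal{C}_p$.

Suppose next that $\alpha_p<\frac\pi4$, $Q[\yY]=0$ and $\int\vV\dd s=0$. The same two lemmas give $\xi\cdot\vV>0$ wherever $\yY_+\neq0$, while $\vV=0$ elsewhere. Thus $\yY_+\equiv0$, and the claim is the equality case of the classical Wirtinger inequality.

Finally, suppose that $\alpha_p>\frac\pi4$. It suffices to construct an example in $\Real^2$. Choose $\beta\in(\frac\pi4,\alpha_p)$ and $\vartheta_0\in(\pi-2\beta,\frac\pi2)$. There is a smooth $\pi$-periodic function $\vartheta$ with $\vartheta(0)=0$, $\vartheta(\frac\pi2)=\vartheta_0$ and $|\vartheta'|<1$. The map $\yY_+=(\cos\vartheta,\sin\vartheta)$ then has $Q[\yY_+]<0$.

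For a fixed unit vector $\wW$, the point $R_\nN\wW$ covers the unit circle as $\nN$ varies. By \eqref{DFEqn}, the oriented angle from $\wW$ to $DF(\nN)\wW$ takes every value in $(-\alpha_p,\alpha_p)$. We may therefore choose unit vectors $\nN_0,\nN_1$ so that this angle is less than $-\beta$ for $(\wW,\nN)=(\yY_+(0),\nN_0)$ and greater than $\beta$ for $(\wW,\nN)=(\yY_+(\frac\pi2),\nN_1)$. These conditions are open, so we may take $\nN_0,\nN_1$ linearly independent. Set
\[
 \yY=\yY_++\Lambda(\nN_0\cos s+\nN_1\sin s).
\]
Then $Q[\yY]=Q[\yY_+]<0$. For large $\Lambda$ the map $\yY$ has no zeros, so $\vV$ is continuous. Moreover, as $\Lambda\to\infty$,
\[
 \Lambda^{2-p}\vV(0)\to2DF(\nN_0)\yY_+(0)\qquad\mbox{and}\qquad\Lambda^{2-p}\vV(\tfrac\pi2)\to2DF(\nN_1)\yY_+(\tfrac\pi2).
\]
Fix a large $\Lambda$. If $\vV$ has a zero, then \eqref{vEqn} holds for a measure on two antipodal points. Otherwise, as $\vV\cdot\yY_+\geq0$ by the convexity of $|\yY|^p$, the oriented angle from $\yY_+$ to $\vV$ is a continuous function with values in $[-\frac\pi2,\frac\pi2]$. Between $s=0$ and $s=\frac\pi2$, the argument of $\vV$ thus increases by more than $\vartheta_0+2\beta>\pi$. Hence $\vV$ takes two values pointing in opposite directions. Since $\vV$ is $\pi$-periodic, \eqref{vEqn} holds for an even measure on four points. In either case $\yY\in\mathcal{C}_p$.
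\end{proof}

\begin{rem}
For $p=1$ and convex curves, the zeros of $\vV$ are the balance points of \cite{BM}. The failure of the inequality on $\mathcal{C}_1$ is thus already contained in \cite[Appendix A]{BM}.
\end{rem}

\section{Deriving the isoperimetric estimates}
The lowest eigenfunction of $-\Delta+|\nabla\TT|^2-n(\TT\cdot\eE)^2$ is smooth, positive and unique up to scale. It is therefore enough to prove Theorem \ref{MainThm}, including the equality case, for smooth $f>0$. Write
\[
 \yY=f\TT=u\eE+\mathbf{z},\qquad\mathbf{z}\cdot\eE=0 .
\]
By \eqref{VectorEqn},
\begin{equation}\label{SplitEnergyEqn}
 \mathcal{E}[\TT,f]=\int_M|\nabla\yY|^2-nu^2=\int_M|\nabla u|^2-nu^2+|\nabla\mathbf{z}|^2 .
\end{equation}
The circle and the higher dimensions require different arguments. On the circle, we regard $W_+$ and $W_-$ as the radial functions of two planar curves.

\begin{prop}\label{CircleProp}
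If $M=\Sph^1$, $f>0$ is smooth and \eqref{ClosingEqn} holds, then $\mathcal{E}[\TT,f]\geq0$. If equality holds, then $u''=-u$.
\end{prop}
\begin{proof}
For smooth $W>0$, the isoperimetric inequality for the curve $s\mapsto W(s)(\cos s,\sin s)$ reads
\begin{equation}\label{IsoEqn}
 2\pi\int_{\Sph^1}W^2\dd s\leq\left(\int_{\Sph^1}\sqrt{(W')^2+W^2}\dd s\right)^2 .
\end{equation}
By approximation, it also holds for smooth $W\geq0$. Lemma \ref{SplitLem} gives
\[
 (W_\pm')^2+W_\pm^2=\sigma_\pm\left(P_\pm^2+f^2\sigma_\pm\right),
\]
and \eqref{ClosingEqn} says that $\int\sigma_\pm\dd s=\pi$. Hence, by \eqref{IsoEqn} and the Cauchy--Schwarz inequality,
\begin{equation}\label{HalfEqn}
 2\int_{\Sph^1}W_\pm^2\dd s\leq\int_{\Sph^1}P_\pm^2+f^2\sigma_\pm\dd s .
\end{equation}
Add these two inequalities. As $\sigma_++\sigma_-=1$ and $2(W_+^2+W_-^2)=f^2+u^2$, we obtain
\[
 \int_{\Sph^1}f^2+u^2\dd s\leq\int_{\Sph^1}|\yY'|^2+f^2\dd s .
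\]
By \eqref{SplitEnergyEqn}, this is the claimed inequality.

Suppose equality holds, and write $W=W_+$. Equality in the Cauchy--Schwarz step gives a constant $c$ with
\begin{equation}\label{SpeedEqn}
 (W')^2+W^2=c^2\sigma_+^2=c^2\frac{W^2}{f^2}.
\end{equation}
In particular $|W'|\leq CW$. Since $W\not\equiv0$, it follows that $W>0$. Equality in \eqref{IsoEqn} now shows that the curve is a circle with the origin in its interior. That is,
\[
 W=h+\sqrt{h^2+b^2},\qquad\mbox{where}\qquad h=a\cos(s-s_0)\quad\mbox{and}\quad b>0 .
\]
For this function,
\[
 (W')^2+W^2=\frac{a^2+b^2}{h^2+b^2}\,W^2 .
\]
Comparing with \eqref{SpeedEqn} gives $f=c'\sqrt{h^2+b^2}$ for a constant $c'$. As $h(s+\pi)=-h(s)$, the condition $\int W/f\dd s=\pi$ forces $c'=2$. Hence $u=2W-f=2h$, and so $u''=-u$.
\end{proof}

In higher dimensions, we encode $u$ and $|\mathbf{z}|$ in one scalar function on the suspension of $M$. The idea of passing to a set in one more dimension is familiar from the functional forms of Gaussian isoperimetry due to Ehrhard and Bobkov; see \cite{Bobkov}.

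\begin{prop}\label{HigherProp}
Suppose $n\geq2$, $f>0$ is smooth and \eqref{ClosingEqn} holds. Then $z=|\mathbf{z}|$ satisfies
\begin{equation}\label{StrongEqn}
 \int_M|\nabla u|^2-nu^2+\frac1{n-1}|\nabla z|^2\geq0 .
\end{equation}
If equality holds, then $\Delta u=-nu$.
\end{prop}
\begin{proof}
Write $u=f\sin\alpha$ and $z=f\cos\alpha$ with $|\alpha|\leq\frac\pi2$, so that $\TT\cdot\eE=\sin\alpha$. On the suspension $N$ consider the bounded, locally Lipschitz function
\[
 G(x,t)=u(x)\cos t+z(x)\sin t=f(x)\sin(\alpha(x)+t).
\]
It has the sign of $\alpha(x)+t$. Put $c_n=\int_{-\pi/2}^{\pi/2}\cos^nt\dd t$. The volume of $\set{G>0}$ is
\[
 \int_M\int_{-\alpha}^{\pi/2}\cos^nt\dd t=\int_M\left(\frac{c_n}2+\Psi_n(\sin\alpha)\right).
\]
By \eqref{ClosingEqn}, each of the sets $\set{G>0}$ and $\set{G<0}$ has half the volume of $N$.

Next,
\[
 |\nabla G|^2=(z\cos t-u\sin t)^2+|\nabla u+\tan t\,\nabla z|^2,
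\]
where the gradients on the right are taken on $M$. With respect to $c_n^{-1}\cos^nt\dd t$, the averages of $\sin^2t$, $\cos^2t$ and $\tan^2t$ are
\[
 \frac1{n+2},\qquad\frac{n+1}{n+2}\qquad\mbox{and}\qquad\frac1{n-1},
\]
while the terms that are odd in $t$ have average zero. Thus $\nabla G\in L^2$ and
\begin{equation}\label{LiftEqn}
 \frac1{c_n}\int_N|\nabla G|^2-(n+1)G^2=\int_M|\nabla u|^2-nu^2+\frac1{n-1}|\nabla z|^2 .
\end{equation}
Applying Lemma \ref{FKLem} to the positive and negative parts of $G$ proves \eqref{StrongEqn}.

If equality holds, then both parts give equality in Lemma \ref{FKLem}. The lemma still applies after adding to either part a test function supported in the set where that part is non-zero. Hence, in the sense of distributions on $\set{G\neq0}$,
\[
 0=\Delta_NG+(n+1)G=\frac{1}{\cos t}\left(\Delta u+nu+\tan t\,\Delta z\right).
\]
Every point of $M$ has a neighborhood $U$ with $U\times J\subset\set{G\neq0}$ for some open interval $J$. As $1$ and $\tan t$ are linearly independent on $J$, we conclude that $\Delta u+nu=0$ on $U$.
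\end{proof}

The last term of \eqref{LiftEqn} diverges when $n=1$, which is why the circle had to be treated separately.

\begin{proof}[Proof of Theorem \ref{MainThm}]
Since $|\nabla z|\leq|\nabla\mathbf{z}|$, the inequality follows from \eqref{SplitEnergyEqn} and Propositions \ref{CircleProp} and \ref{HigherProp}. In the case of equality they give $\Delta u=-nu$, and then \eqref{SplitEnergyEqn} shows that $\mathbf{z}$ is a constant $\bB$. The function $u$ has mean zero and so vanishes somewhere, while $\yY$ does not. Hence $\bB\neq0$. Conversely, \eqref{SplitEnergyEqn} vanishes for every such $\yY$. If $u\equiv0$, then $\TT$ is constant. If $u\not\equiv0$ and $n\geq2$, then $M$ is the unit sphere by Obata's theorem \cite{Obata}.
\end{proof}

\begin{rem}\label{PendulumRem}
On $\Sph^n$ the solutions of $\Delta u=-nu$ are odd, so all of the maps $(u\eE+\bB)/|u\eE+\bB|$ satisfy \eqref{ClosingEqn}. When $n=1$, $u=a\sin s$ and $|\bB|=b$, the corresponding curve is planar. Let $x_1$ be the coordinate along $\eE$ and $x_2$ the coordinate along $\bB$. After a translation, $\sqrt{a^2+b^2}\,\sin x_1=-a\cos s$, and so
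\[
 b^2\left(\frac{\mathrm{d}x_1}{\mathrm{d}x_2}\right)^2+(a^2+b^2)\sin^2x_1=a^2 .
\]
This is the energy equation of a pendulum with angle $2x_1$ and time $x_2$. For $a=0$ the curve is a straight line. For $a\neq0$ and $b\to0$, one period collapses to a doubly covered segment of length $\pi$.
\end{rem}

\begin{rem}\label{LimitRem}
Given a smooth function $w$ and a constant $b>0$, there is a unique $c_b\in\Real$ for which the direction of $(w-c_b,b)$ satisfies \eqref{ClosingEqn} with $\eE=(1,0)$. Theorem \ref{MainThm} gives $\int_M|\nabla w|^2\geq n\int_M(w-c_b)^2$. As $b\to\infty$, $c_b$ tends to the mean of $w$ and this is Lichnerowicz's estimate. As $b\to0$, it tends to the median.
\end{rem}

To prove Theorem \ref{DomainThm}, we rearrange $W_\pm$ with respect to the measures $\sigma_\pm\,\mathrm{d}x$. The next lemma adapts the usual Faber--Krahn argument to this setting.

\begin{lem}\label{RearrLem}
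Let $\sigma:\Real^n\to[0,1]$ have integral $v\in(0,\infty)$, and let $B$ be a ball of volume $v$. If $W\geq0$ is Lipschitz with compact support and $|\nabla W|=\sqrt\sigma\,P$ with $P\in L^2$, then
\[
 \int_{\Real^n}P^2\geq\lambda_1(B)\int_{\Real^n}\sigma W^2 .
\]
\end{lem}
\begin{proof}
Let $I(a)$ be the perimeter of a ball of volume $a$. For $t\geq0$ and $0<a\leq v$ put
\[
 \mu(t)=\int_{\set{W>t}}\sigma\qquad\mbox{and}\qquad w(a)=\inf\set{t\geq0:\mu(t)\leq a}.
\]
Then $w$ is bounded and non-increasing, $w(v)=0$ and $\int_0^vw^2=\int\sigma W^2$.

For $0<a<b\leq v$, the set $S=\set{w(b)<W<w(a)}$ satisfies $\int_S\sigma\leq b-a$. Because $\sigma\leq1$, we also have $|\set{W>t}|\geq\mu(t)>a$ for $0\leq t<w(a)$. The coarea formula and the isoperimetric and Cauchy--Schwarz inequalities give
\[
 I(a)\left(w(a)-w(b)\right)\leq\int_S|\nabla W|\leq(b-a)^{1/2}\left(\int_SP^2\right)^{1/2}.
\]
Non-overlapping intervals $(a,b)$ give disjoint sets $S$. It follows that $w$ is locally absolutely continuous on $(0,v]$ and that $\int_0^vI^2(w')^2\leq\int P^2$.

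Center $B$ at the origin and let $W^*(x)=w(|B_{|x|}|)$. This function lies in $H^1_0(B)$, its Dirichlet energy is $\int_0^vI^2(w')^2$, and its squared $L^2$ norm is $\int_0^vw^2$. The lemma follows from the definition of $\lambda_1(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DomainThm}]
Replace $f$ by $|f|$, and extend the functions in \eqref{ParabolicEqn} by zero outside $\Omega$. The closing condition says that $\int\sigma_\pm=\frac12|\Omega|$. By Lemmas \ref{SplitLem} and \ref{RearrLem},
\[
 \int_\Omega|\nabla\yY|^2\geq\int_\Omega P_+^2+P_-^2\geq\lambda\int_\Omega\left(\sigma_+^3+\sigma_-^3\right)f^2 .
\]
The inequality now follows from \eqref{VectorEqn} and the identity $4(\sigma_+^3+\sigma_-^3)=1+3(\TT\cdot\eE)^2$. To see that $\lambda$ is optimal, let $\Omega$ be the union of two disjoint balls of equal volume, with $\TT=\eE$ on one and $\TT=-\eE$ on the other.
\end{proof}

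\appendix
\section{On the dual of the ovals inequality}\label{DualApp}
For a strictly convex curve $\Gamma$ of length $2\pi$, Bernstein and Mettler \cite[\S3.2]{BM} introduce the functional
\[
 \mathcal{E}_S^*[\Gamma,f]=\int_\Gamma\frac{|\nabla f|^2}{\kappa}-\kappa f^2+\frac{f^2}{\kappa}\dd s,
\]
which is the ovals functional of the dual curve. Their inequality $\mathcal{E}_G^*\geq0$ says that it is non-negative when $\Gamma$ is closed and $f=\kappa^{1/2}$. In view of \eqref{OvalsEqn}, one might expect it to be non-negative for every $f$. This is false.

\begin{prop}
There are a smooth, closed, strictly convex planar curve $\Gamma$ of length $2\pi$ and a smooth $f>0$ with $\mathcal{E}_S^*[\Gamma,f]<0$.
\end{prop}
\begin{proof}
Parameterize by the normal angle $\theta\in[-\pi,\pi]$ and let $\varrho=1/\kappa$. Every smooth periodic $\varrho>0$ with $\int\varrho\dd\theta=2\pi$ and $\int\varrho\,e^{i\theta}\dd\theta=0$ arises from such a curve, and
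\[
 \mathcal{E}_S^*[\Gamma,f]=Q[f]+\int_{\Sph^1}\varrho^2f^2\dd\theta .
\]
Fix a smooth $\chi\geq0$ of integral one supported in $(1,2)$. For small $\delta>0$ put
\[
 \beta(\theta)=\frac1\delta\,\chi\left(\frac{|\theta|-\pi/2}{\delta}\right).
\]
Then $\int\beta=2$, $\int\beta\sin\theta=0$ and $\int\beta\cos\theta=-\pi\eta$ with $0<\eta\leq2\delta$. Let $\varrho$ be the multiple of $\beta+\eta(2+\cos\theta)$ with integral $2\pi$. It is positive, it satisfies the closing condition, and the normalizing factor is at most $\pi$.

For $0<\epsilon<1$, let $f=h+\cos\theta$, where $h=(\cos^2\theta+\epsilon^2\sin^2\theta)^{1/2}$. As $h$ is the support function of an ellipse of area $\pi\epsilon$, we have $Q[f]=Q[h]=-2\pi\epsilon$. Moreover, $0\leq f\leq2$. On the support of $\beta$ we have $\cos\theta\leq-\delta/2$, and so there
\[
 f=\frac{\epsilon^2\sin^2\theta}{h+|\cos\theta|}\leq\frac{\epsilon^2}{\delta}.
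\]
Therefore, for a constant $C$ depending only on $\chi$,
\[
 \mathcal{E}_S^*[\Gamma,f]\leq-2\pi\epsilon+C\left(\frac{\epsilon^4}{\delta^3}+\delta^2\right).
\]
For $\delta=\epsilon^{4/5}$ the right side is $-2\pi\epsilon+2C\epsilon^{8/5}$, which is negative for small $\epsilon$. Adding a small positive constant to $f$ completes the proof.
\end{proof}

\end{document}
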